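\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ev}{{\bar 0}}
\DeclareMathOperator{\Com}{Com}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Regular vertex algebras whose fixed point subalgebras
by finite automorphism groups are not regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-trivial finite group. We construct a simple vertex algebra $V$ over $\C$
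with a faithful action of $G$ such that every weak $V$-module is completely reducible,
while the fixed point subalgebra $V^{G}$ has a non-zero weak module with no irreducible submodule.
Thus the orbifold theorem for regular vertex operator algebras does not extend to arbitrary vertex algebras.
The algebra $V$ is an uncountable directed union of vertex algebras associated to indefinite even lattices,
and it has no conformal vector.
\end{abstract}

\section{Introduction}

We call a vertex algebra {\it regular} if all of its weak modules are completely reducible.
This is the counterpart of semisimplicity for rings, and it makes sense without any grading.
By a theorem of Levitzki \cite{Levitzki}, the fixed ring of a semisimple ring under a finite group of invertible order
is semisimple. The orbifold problem, which originates in \cite{DVVV}, asks for the corresponding statement about
the fixed point subalgebra $V^{G}$ of a simple vertex algebra $V$ under a finite automorphism group $G$:
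\begin{align}
\label{eq:question}
\mbox{if $V$ is regular, is $V^{G}$ regular?}
\end{align}

For vertex operator algebras of CFT type the answer is now known to be affirmative.
Let $V_{L}$ be the vertex algebra of a non-degenerate even lattice $L$, let $\theta$ be the standard lift of the
$-1$-isometry, and put $V_{L}^{+}=V_{L}^{\langle\theta\rangle}$.
The algebras $V_{L}^{+}$ with $L$ positive definite were treated in \cite{Abe,DJL}.
For self-contragredient $V$, the case of solvable groups is due to Miyamoto \cite{Miyamoto} and Carnahan--Miyamoto \cite{CM},
and the case of all finite groups to Riesen \cite{Riesen}, who used a theorem of McRae \cite{McRae}.
Sun and Yang \cite[Theorem 1.1]{SY} removed the assumption of self-contragredience.

These results depend on a grading which is bounded below, and regular vertex algebras need not have one.
Indeed, $V_{L}$ is regular for $L$ of any signature \cite{Dong,DLM1997}.
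For $L$ not positive definite, Yamskulna \cite{Yamskulna} proved that the $\N$-graded weak $V_{L}^{+}$-modules are completely reducible.
Tanabe classified the irreducible weak $V_{L}^{+}$-modules \cite{Tanabe2019} and then proved that $V_{L}^{+}$ is regular
for every non-degenerate even lattice of finite rank \cite[Theorem 1.1]{Tanabe2020}.
His theorem suggests that \eqref{eq:question} might hold for all vertex algebras, just as Levitzki's theorem holds for all semisimple rings.

We shall show that \eqref{eq:question} has a negative answer in this generality, for every non-trivial finite group.

\begin{theorem}
\label{theorem:main}
Let $G$ be a non-trivial finite group. There exists a simple vertex algebra $V$ over $\C$ with a faithful action of $G$
which has the following properties.
\begin{enumerate}
\item $V$ is regular. More precisely, every weak $V$-module is a direct sum of copies of $V$ and of one further irreducible weak module.
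\item $V^{G}$ has a non-zero weak module which contains no irreducible submodule. In particular, $V^{G}$ is not regular.
\item $V$ is a directed union of $G$-stable subalgebras, each isomorphic to the vertex algebra of a non-degenerate even lattice of finite rank.
\end{enumerate}
\end{theorem}

When $G$ has order $2$, the algebra $V^{G}$ can be taken to be a directed union of algebras $V_{\Lambda}^{+}\otimes V_{D_r}$,
all of which are regular by Tanabe's theorem (Remark \ref{remark:final}).
The construction also shows that the finiteness of the number of irreducible modules, which holds for regular vertex operator algebras
\cite{DLM1998}, is not a consequence of regularity alone.

\begin{theorem}
\label{theorem:infinite}
There exists a simple regular vertex algebra over $\C$ with infinitely many inequivalent irreducible weak modules.
\end{theorem}

We state the limits of these results. Our algebras have uncountable dimension and contain no element $\omega$
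with $\omega_0a=a_{-2}\vac$ for all $a$, whereas such an element is assumed throughout \cite{Tanabe2020}.
We do not decide \eqref{eq:question} for finitely generated vertex algebras or for those which have such an element.
The proofs use the axiom of choice, but no additional set-theoretic hypothesis.

The idea of the proof is as follows. Take a faithful $G$-lattice $\Delta$ and the even unimodular lattice $L=\Delta\oplus\Delta^{*}$,
in which both summands are isotropic. The invariant Laurent polynomials in $\C[\Delta]^{G}$ and $\C[\Delta^{*}]^{G}$ are elements of $V_{L}^{G}$.
In an untwisted module, a vector on which their fields have no poles is a vacuum vector (Lemma \ref{lemma:untwisted}).
In a twisted module there are such vectors of two different conformal weights (Lemma \ref{lemma:twisted}).
We exploit this difference infinitely many times.

Let $W$ be the tensor product of countably many copies of $V_{L}$, each accompanied by four free fermions.
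A vector in a weak $W$-module may fail to be a vacuum vector for infinitely many factors.
To exclude such vectors we adjoin a fermion which behaves as the infinite sum
\begin{align}
\label{eq:intro-sum}
w=r^{(1)}+\partial r^{(2)}+\partial^{2}r^{(3)}+\cdots,
\end{align}
where $r^{(n)}$ is built from the fermions and the invariant Laurent polynomials in the $n$-th factor, with generic coefficients.
The enlarged algebra is again isomorphic to $W$, so the step can be repeated $\aleph_1$ times.
Given a vector $u$ in a weak module for the union, there are many stages at which the new coefficients are transcendental over a field
of definition of the relations satisfied by $u$. At such a stage, the finiteness of the order of the pole of $Y(w,x)u$ forces $u$ to be a vacuum vector
for almost all factors (Lemma \ref{lemma:key}). This gives regularity.
On the other hand, the fields of the $r^{(n)}$ have no poles on the special twisted vectors, so an infinite tensor product of twisted modules survives every step.
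It provides the module in Theorem \ref{theorem:main} (2). Finally we pass from superalgebras to ordinary vertex algebras by taking an even part.

Two ingredients are borrowed from other subjects.
The use of divisible sums such as \eqref{eq:intro-sum} to exclude homomorphisms goes back to Specker \cite{Specker},
and transfinite constructions of this kind are used for reflexive modules by G\"obel and Shelah \cite{GS} under the continuum hypothesis.
That an uncountable ground field can replace such a hypothesis is known from the quadratic spaces of Gross and Ogg \cite{GO}; see \cite{SS}.

Section \ref{section:preliminary} contains a criterion for the regularity of a directed union and the two lemmas on $\Delta\oplus\Delta^{*}$.
In Section \ref{section:proof} we carry out the construction and prove Theorems \ref{theorem:main} and \ref{theorem:infinite}.

\section{Preliminary}
\label{section:preliminary}

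We refer to \cite{FLM,Kac,LL} for the basic theory of vertex (super)algebras.
We write $Y(a,x)=\sum_{j}a_jx^{-j-1}$ and $\partial a=a_{-2}\vac$, so that
\begin{align}
\label{eq:derivative}
(\partial^{m}a)_j=(-1)^{m}j(j-1)\cdots(j-m+1)a_{j-m}.
\end{align}
A weak module is only required to satisfy the truncation condition, the vacuum condition, and the Jacobi identity,
and similarly for twisted weak modules.
Modules for a superalgebra $\cA=\cA^{\ev}\oplus\cA^{\bar 1}$ and their submodules are $\Z/2\Z$-graded, homomorphisms are even,
and ``homogeneous'' refers to this grading. A {\it parity-twisted} module is a module twisted by the automorphism which is
$1$ on $\cA^{\ev}$ and $-1$ on $\cA^{\bar 1}$. The commutant of a subalgebra $P$ is denoted by $\Com_{\cA}(P)$.

For a homogeneous vector $u$ in a weak $\cA$-module we define
\begin{align}
C(u)=\{a\in\cA\ |\ a_ju=0\mbox{ for all }j\geq 0\}.
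\end{align}
This is a vertex subalgebra of $\cA$. Indeed, the iterate formula expresses $(a_mb)_j$ as a sum of multiples of
$a_{m-i}b_{j+i}$ and $b_{m+j-i}a_i$ with $i\geq0$.
We use two standard facts \cite[Propositions 4.5.6 and 4.7.7]{LL}, whose proofs also apply to superalgebras.
The submodule generated by $u$ is spanned by the vectors $a_ju$.
If $C(u)=\cA$, then $a\mapsto a_{-1}u$ is a homomorphism of modules, up to a parity shift.

Let $\Lambda$ be a non-degenerate even lattice of finite rank, possibly zero, and $\Lambda^{\perp}$ its dual.
By \cite[Theorem 3.1]{Dong} and \cite[Theorem 3.16]{DLM1997}, $V_{\Lambda}$ is regular and its irreducible weak modules are the
$V_{\lambda+\Lambda}$ with $\lambda+\Lambda\in\Lambda^{\perp}/\Lambda$.
We use a cocycle with values $\pm1$. Then the vectors $\alpha_1(-n_1)\cdots\alpha_k(-n_k)e^{\alpha}$ with $\alpha,\alpha_i\in\Lambda$
span a $\Q$-form of $V_{\Lambda}$.

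Let $F$ be the free fermion vertex superalgebra. It is freely generated by odd elements $\psi,\psi^{*}$ with
$\psi_0\psi^{*}=\psi^{*}_0\psi=\vac$, all other non-negative products of the generators being zero.
It has a $\Q$-form generated by $\psi$ and $\psi^{*}$.
We call a vertex superalgebra {\it elementary} if it is isomorphic to $V_{\Lambda}\otimes F^{\otimes r}$ with $\Lambda$ as above and $r\geq2$.
An elementary algebra $P$ is finitely generated. As a module over itself it is irreducible, even if the parity is ignored,
and has only scalar endomorphisms. In particular $\Com_{P}(P)=\C\vac$.
By the boson--fermion correspondence, $P^{\ev}\cong V_{\Lambda}\otimes V_{D_r}$, where $D_r$ is the even sublattice of $\Z^{r}$.

\begin{lemma}
\label{lemma:elementary}
Let $P=V_{\Lambda}\otimes F^{\otimes r}$ be elementary.
\begin{enumerate}
\item Every weak $P$-module is a direct sum of modules $V_{\lambda+\Lambda}\otimes F^{\otimes r}$ and their parity shifts.
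\item Let ${\mathcal C}(P)$ be the category of pairs $(N_1,N_2)$ of a weak $P$-module and a parity-twisted weak $P$-module.
Then $(N_1,N_2)\mapsto(N_1\oplus N_2)^{\ev}$ is an equivalence from ${\mathcal C}(P)$ to the category of weak $P^{\ev}$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
The modes of the generators of $F^{\otimes r}$ generate a Clifford algebra.
Hence every weak $F^{\otimes r}$-module is a direct sum of copies of $F^{\otimes r}$ and its parity shift,
and every parity-twisted one is a direct sum of copies of the spin module and its parity shift.
The even parts of these four graded modules are the four irreducible modules of the regular algebra $V_{D_r}$ (cf.\ \cite{FFR}).
All of these modules have only scalar endomorphisms.
Taking multiplicity spaces therefore identifies each of the two categories in (2) with the product of four copies of the category of weak
$V_{\Lambda}$-modules, and identifies the functor with the identity. Assertion (1) follows from the regularity of $V_{\Lambda}$.
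\end{proof}

\begin{definition}
\label{definition:block}
A {\it block system} of a vertex superalgebra $\cA$ is a non-empty set of elementary subalgebras, called {\it blocks}, with the following property:
for each block $P$, every finite subset of $\cA$ lies in a block of the form $P\otimes P'$ with $P'$ an elementary subalgebra.
The system is {\it complete} if, for every homogeneous vector $u$ in every weak $\cA$-module, there is a block $P$ such that
\begin{align}
\label{eq:complete}
\Com_{\cA}(P)\subset C(u).
\end{align}
\end{definition}

Since blocks are finitely generated, $\cA$ is their directed union.
The commutant of $P$ in $P\otimes P'$ is $P'$. Thus $\Com_{\cA}(P)$ is the directed union of the algebras $P'$, and
\begin{align}
\label{eq:factor}
\cA=P\otimes\Com_{\cA}(P).
\end{align}
If $\cA_1$ and $\cA_2$ have complete block systems, then the tensor products of their blocks form a complete block system of
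$\cA_1\otimes\cA_2$, because $C(u)$ is a subalgebra.

\begin{lemma}
\label{lemma:criterion}
Let $\cA$ be a vertex superalgebra with a complete block system.
\begin{enumerate}
\item Every weak $\cA$-module is a direct sum of irreducible modules of the form $N\otimes\Com_{\cA}(P)$,
where $P$ is a block and $N$ is an irreducible weak $P$-module.
\item If $\cA$ has no non-zero parity-twisted weak module, then $\cA^{\ev}$ is simple and regular,
and its irreducible weak modules are the even parts of the modules in {\rm(1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $P'$ as in Definition \ref{definition:block}, the $P\otimes P'$-module $N\otimes P'$ is irreducible by the density theorem applied to $P'$.
Taking the directed union, we see that $N\otimes\Com_{\cA}(P)$ is an irreducible $\cA$-module.

Let $u$ be a homogeneous vector in a weak $\cA$-module, choose $P$ as in \eqref{eq:complete}, and put $Q=\Com_{\cA}(P)$.
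The $P$-submodule $N'$ generated by $u$ is completely reducible by Lemma \ref{lemma:elementary},
and it is killed by all non-negative modes of $Q$.
Hence the $\cA$-submodule generated by $u$ is a quotient of $N'\otimes Q$. This proves (1).

(2) Let $M$ be a weak $\cA^{\ev}$-module.
For each block $P$, Lemma \ref{lemma:elementary} gives an object $\widetilde M_{P}$ of ${\mathcal C}(P)$ whose even part is the $P^{\ev}$-module $M$.
For blocks $P_1\subset P_2$, there is a unique isomorphism from $\widetilde M_{P_1}$ to the restriction of $\widetilde M_{P_2}$ which is the identity on $M$.
By uniqueness these isomorphisms are compatible with composition.
They therefore define a weak $\cA$-module $N_1$ and a parity-twisted weak $\cA$-module $N_2$ with $(N_1\oplus N_2)^{\ev}=M$.
By assumption $N_2=0$, and $N_1$ is completely reducible by (1).

If $u$ is a non-zero even vector in an irreducible weak $\cA$-module, then that module is spanned by the $a_ju$ with $a\in\cA$,
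so its even part is spanned by the $a_ju$ with $a\in\cA^{\ev}$. The even part is thus irreducible over $\cA^{\ev}$.
It follows that $M$ is completely reducible. Applying the same remark to the irreducible module $\cA$, we see that $\cA^{\ev}$ is simple.
\end{proof}

For the rest of this section, $G$ is a non-trivial finite group acting faithfully on a free abelian group $\Delta$ of finite rank,
for instance $\Delta=\Z[G]$. Put $\Delta^{*}={\rm Hom}(\Delta,\Z)$ and define
\begin{align}
\label{eq:hyperbolic}
L=\Delta\oplus\Delta^{*},\qquad \langle(a,b),(a',b')\rangle=b(a')+b'(a).
\end{align}
This is an even unimodular lattice. We construct $V_{L}$ with the $G$-invariant cocycle $\varepsilon((a,b),(a',b'))=(-1)^{b(a')}$.
Then $G$ acts faithfully on $V_{L}$ with $g(e^{\alpha})=e^{g\alpha}$, and it fixes the standard conformal vector $\omega$.

For $\delta,\delta'\in\Delta$ we have $(e^{\delta})_{-1}e^{\delta'}=e^{\delta+\delta'}$ and $(e^{\delta})_je^{\delta'}=0$ for $j\geq0$,
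and likewise for $\Delta^{*}$. So the group algebras $\Q[\Delta]$ and $\Q[\Delta^{*}]$ lie in $V_{L}$, with the $(-1)$-st product as multiplication.
By Noether's theorem, the algebras $\Q[\Delta]^{G}$ and $\Q[\Delta^{*}]^{G}$ are finitely generated.
Let $D\subset V_{L}^{G}$ be the union of finite generating sets of these two algebras. Then
\begin{align}
\label{eq:commutative}
d_jd=0\quad\mbox{for all }d\in D\mbox{ and }j\geq0.
\end{align}

\begin{lemma}
\label{lemma:untwisted}
Let $u$ be a vector in a weak $V_{L}$-module. If $D\subset C(u)$, then $C(u)=V_{L}$.
\end{lemma}

\begin{proof}
The module is a direct sum of copies of $V_{L}$, so we may assume that $u\in V_{L}$.
Let $\Sigma\subset L$ be the finite support of $u$ with respect to the $L$-grading.
Let $\delta\in\Delta$. For every integer $n$ we have
\begin{align*}
\sum_{\delta'\in G\delta}e^{n\delta'}\in\Q[\Delta]^{G}\subset C(u).
\end{align*}
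If $|n|$ is large, then the sets $n\delta'+\Sigma$ with $\delta'\in G\delta$ are pairwise disjoint, and hence $e^{n\delta}\in C(u)$.
Taking $n$ large, we obtain $e^{\delta}=(e^{(n+1)\delta})_{-1}e^{-n\delta}\in C(u)$.
The same holds for $\delta\in\Delta^{*}$. These elements generate $V_{L}$.
\end{proof}

\begin{lemma}
\label{lemma:twisted}
Let $g\in G\setminus\{1\}$. There exist a $g$-twisted weak $V_{L}$-module $T$, a vector $t\in T$,
an idempotent endomorphism $p$ of the module $T$, and $\rho\in\Q$ such that
\begin{align}
\label{eq:t}
d_jt=0\ \ (d\in D,\ j\geq0),\qquad (\omega_1-\rho)t=pt,\qquad pt\neq0,\qquad pt\neq t.
\end{align}
\end{lemma}

\begin{proof}
Let $k$ be the order of $g$ and $\fh=\C\otimes_{\Z}L$. For $\alpha\in\fh$, let $\bar\alpha\in\fh^{g}$ be the average of $\alpha$ over $\langle g\rangle$.
The construction of twisted modules in \cite{Lepowsky,DL} and \cite[Section 4]{BK} gives a non-zero $g$-twisted weak $V_{L}$-module $T_0$
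which is a direct sum of Fock modules for the twisted Heisenberg algebra, and on which
\begin{align}
\label{eq:twisted-operator}
Y(e^{\alpha},x)=U_{\alpha}\,x^{\bar\alpha(0)+(\langle\bar\alpha,\bar\alpha\rangle-\langle\alpha,\alpha\rangle)/2}
\exp\Big(\sum_{n>0}\frac{\alpha(-n)}{n}x^{n}\Big)\exp\Big(-\sum_{n>0}\frac{\alpha(n)}{n}x^{-n}\Big).
\end{align}
Here $n$ runs over $\frac1k\Z$. The operator $U_{\alpha}$ is invertible, commutes with the non-zero Heisenberg modes, and adds $\bar\alpha$ to the $\fh^{g}$-weight.

Take a non-zero vector $v\in T_0$ of weight $\mu\in\fh^{g}$ which is killed by the positive Heisenberg modes.
For $\alpha\in L^{g}$ the element $e^{\alpha}$ is fixed by $g$, so $Y(e^{\alpha},x)$ involves only integral powers of $x$.
By \eqref{eq:twisted-operator}, $\langle\alpha,\mu\rangle\in\Z$.
Since $L^{g}$ is a primitive sublattice of the unimodular lattice $L$, there is $\beta\in L$ with $\bar\beta=\mu$.
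Thus $t_0=U_{-\beta}v$ is a non-zero vector killed by all non-negative Heisenberg modes. It satisfies
\begin{align*}
\omega_2t_0=0,\qquad \omega_1t_0=\rho t_0,\qquad
\rho=\frac{1}{4k^{2}}\sum_{i=1}^{k-1}i(k-i)\dim\fh_i>0,
\end{align*}
where $\fh_i$ is the eigenspace of $g$ for the eigenvalue $e^{2\pi\sqrt{-1}\,i/k}$.

If $\delta$ lies in $\Delta$ or in $\Delta^{*}$, then both $\delta$ and $\bar\delta$ are isotropic.
By \eqref{eq:twisted-operator}, $Y(e^{\delta},x)t_0$ contains no negative power of $x$. Hence $d_jt_0=0$ for $d\in D$ and $j\geq0$.
Put $t_1=\omega_0t_0$. Then $\omega_1t_1=(\rho+1)t_1$, and $t_1\neq0$ because $\omega_2t_1=2\rho t_0$.
Moreover $d_jt_1=\omega_0d_jt_0+jd_{j-1}t_0=0$ for $j\geq0$.
Now take $T=T_0\oplus T_0$ and $t=(t_0,t_1)$, and let $p$ be the projection onto the second summand.
\end{proof}

\section{Proofs of Theorems \ref{theorem:main} and \ref{theorem:infinite}}
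\label{section:proof}

We shall use the construction three times, so we begin with general data.
Let $L$ be a non-degenerate even lattice of finite rank, $G$ a finite automorphism group of $V_{L}$, and $g\in G$.
Let $D$ be a finite subset of $V_{L}^{G}$ contained in the $\Q$-form of $V_{L}$.
Let $T$ be a $g$-twisted weak $V_{L}$-module, $t\in T$ a non-zero vector, and $p$ an endomorphism of the module $T$. We assume:
\begin{enumerate}
\item[(D1)] $d_jd=0$ and $d_jt=0$ for all $d\in D$ and $j\geq0$.
\item[(D2)] If $u$ is a vector in a weak $V_{L}$-module and $D\subset C(u)$, then $C(u)=V_{L}$.
\end{enumerate}

We put
\begin{align*}
B=V_{L}\otimes F\otimes F,\qquad M=T\otimes F\otimes F,
\end{align*}
and denote the generators of the two copies of $F$ by $\psi,\psi^{*}$ and $\varphi,\varphi^{*}$.
The group $G$ acts on the factor $V_{L}$, and $M$ is a $g$-twisted weak $B$-module. We write $t$ also for $t\otimes\vac\otimes\vac$.
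Writing $D=\{d^{(3)},\ldots,d^{(l)}\}$ with $l\geq2$, we define even elements of $B^{G}$ by
\begin{align*}
b^{(1)}=\varphi^{*}_{-1}\psi^{*},\qquad b^{(2)}=\varphi_{-1}\psi^{*},\qquad b^{(i)}=d^{(i)}_{-1}\varphi_{-1}\psi^{*}\quad(3\leq i\leq l).
\end{align*}

\begin{lemma}
\label{lemma:nilpotent}
Each $b^{(i)}_0$ is locally nilpotent on $B$ and on $M$, and $b^{(i)}_0t=0$.
\end{lemma}

\begin{proof}
Put $b=b^{(i)}$. We have $Y(b,x)=Y(d,x)Y(\chi,x)Y(\psi^{*},x)$ with $d\in D\cup\{\vac\}$ and $\chi\in\{\varphi,\varphi^{*}\}$.
By (D1), $Y(b,x)t$ has no pole, so $b_0t=0$.

Let $u=u_1\otimes u_2\otimes u_3$ be a product of homogeneous vectors in $B$ or $M$.
Up to sign, $Y(b,x_1)\cdots Y(b,x_n)u$ is equal to
\begin{align*}
\Big(\prod_{m=1}^{n}Y(d,x_m)\Big)u_1\otimes\Big(\prod_{m=1}^{n}Y(\psi^{*},x_m)\Big)u_2\otimes\Big(\prod_{m=1}^{n}Y(\chi,x_m)\Big)u_3.
\end{align*}
The first factor is symmetric in the variables by (D1), and the other two are alternating.
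Hence the order of the pole of each factor in each variable is at most some $k$ which is independent of $n$.
An alternating power series in $n$ variables has no term of degree less than $n(n-1)/2$.
Thus every monomial above has total degree at least $n(n-1)-3kn$.
For large $n$ this exceeds $-n$, and the coefficient $(b_0)^{n}u$ of $(x_1\cdots x_n)^{-1}$ is zero.
\end{proof}

For $s=(s_0,s_1,\ldots,s_l)\in\C^{\times}\times\C^{l}$ we define an operator on $B$ and on $M$ by
\begin{align*}
\Phi(s)=\exp(s_1b^{(1)}_0)\exp(s_2b^{(2)}_0)\cdots\exp(s_lb^{(l)}_0)\,h(s_0),
\end{align*}
where $h(s_0)$ is the automorphism $\psi\mapsto s_0\psi$, $\psi^{*}\mapsto s_0^{-1}\psi^{*}$ of the first copy of $F$.
It is an automorphism of $B$ commuting with $G$. On $M$ it fixes $t$, commutes with $p$, and satisfies
$\Phi(s)Y(a,x)=Y(\Phi(s)a,x)\Phi(s)$. We have a finite expansion
\begin{align}
\label{eq:expansion}
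\Phi(s)\psi=\sum_{\nu\in\N^{l}}s_0s_1^{\nu_1}\cdots s_l^{\nu_l}\,a^{\nu}
\end{align}
with each $a^{\nu}$ in the $\Q$-form of $B$. The coefficients of $s_0$, $s_0s_1$, $s_0s_2$, $s_0s_1s_2$, and $s_0s_i$ $(i\geq3)$ are respectively
\begin{align*}
\psi,\qquad\varphi^{*},\qquad\varphi,\qquad-\psi^{*},\qquad d^{(i)}_{-1}\varphi.
\end{align*}
Since $\varphi^{*}_0(d^{(i)}_{-1}\varphi)=d^{(i)}$, it follows from (D2) that, for a homogeneous vector $u$ in a weak $B$-module,
\begin{align}
\label{eq:detect}
a^{\nu}\in C(u)\mbox{ for all }\nu\quad\Longrightarrow\quad C(u)=B.
\end{align}

We form the direct limits
\begin{align*}
W=\bigcup_{n\geq1}B^{\otimes n},\qquad M_{\infty}=\bigcup_{n\geq1}M^{\otimes n}
\end{align*}
with respect to the maps $a\mapsto a\otimes\vac$ and $u\mapsto u\otimes t$.
The group $G$ acts diagonally on $W$, and $M_{\infty}$ is a $g$-twisted weak $W$-module.
A superscript $[n]$ indicates the $n$-th tensor factor.
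The space $W$ has countable dimension. For a subfield $K$ of $\C$, we denote by $W_{K}$ the $K$-span of its $\Q$-form.

For $n\geq1$, consider the substitution
\begin{align*}
\tau_n:\quad\psi^{[n]}\mapsto\psi^{[n]}-\partial\psi^{[n+1]},\qquad\psi^{*[n+1]}\mapsto\psi^{*[n+1]}-\partial\psi^{*[n]},
\end{align*}
which fixes all the other fermionic generators. It is invertible and preserves the non-negative products of the generators.
Indeed, the only products to be checked are those of the two displayed images, and they vanish because
$\psi_j\partial\psi^{*}=\delta_{j,1}\vac=-(\partial\psi)_j\psi^{*}$ for $j\geq0$.
So $\tau_n$ is an automorphism of the tensor product of the copies of $F$.
We let it act on $W$ and on $M_{\infty}$, as the identity on the factors $V_{L}$ and $T$.

Put $X=W\oplus M_{\infty}$ and $X_n=B^{\otimes n}\oplus M^{\otimes n}$.
For a subfield $K$ of $\C$, let $\Gamma_n(K)$ be the group of linear automorphisms of $X$ generated by $\tau_1,\ldots,\tau_{n-1}$
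and all $\Phi(s)^{[m]}$ with $m\leq n$ and $s\in K^{\times}\times K^{l}$.
These groups increase with $n$, and $\Gamma_n(K)$ preserves $X_n$.

\begin{definition}
A linear map $\iota:X\rightarrow X$ is {\it $K$-tame} if, for every $n$, its restriction to $X_n$ agrees with that of an element of $\Gamma_m(K)$ for some $m$.
\end{definition}

A composite of $K$-tame maps is $K$-tame. A $K$-tame map $\iota$ is injective and inherits the following properties from the generators of the groups.
It restricts to a $G$-equivariant homomorphism $W\rightarrow W$ with $\iota(W_{K})\subset W_{K}$.
It maps $M_{\infty}$ into itself and commutes there with every $p^{[n]}$.
Finally, $\iota(Y(a,x)u)=Y(\iota a,x)\iota u$ for $a\in W$ and $u\in M_{\infty}$.

Since $\tau_m$ is the identity on $X_n$ for $m>n$, there is a $\Q$-tame map $\sigma$ which equals $\tau_1\tau_2\cdots\tau_n$ on $X_n$ for every $n$. It satisfies
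\begin{align}
\label{eq:sigma}
\sigma(\psi^{[n]})=\psi^{[n]}-\partial\psi^{[n+1]},\qquad
\sigma(\psi^{*[n]})=\sum_{m=1}^{n}(-\partial)^{n-m}\psi^{*[m]}.
\end{align}

We identify $\aleph_1$ with the set of countable ordinals, which we denote by $\xi,\eta,\zeta$.
Choose a transcendence basis $S$ of $\C$ over $\Q$ and pairwise disjoint countably infinite subsets $S_{\xi}\subset S$ for $\xi<\aleph_1$.
Let $K_{\xi}$ be the algebraic closure in $\C$ of the field generated by $S\setminus\bigcup_{\eta\geq\xi}S_{\eta}$.
The fields $K_{\xi}$ increase with $\xi$ and their union is $\C$, so every countable subset of $\C$ lies in one of them.
The set $S_{\xi}$ is contained in $K_{\xi+1}$ and is algebraically independent over $K_{\xi}$.

For each $\xi$ we enumerate $S_{\xi}$ without repetition as $\{s^{(n)}_i\ |\ n\geq1,\ 0\leq i\leq l\}$.
Let $\Phi_{\xi}$ be the automorphism of $X$ which acts on the $n$-th factor by $\Phi(s^{(n)})$ for every $n$.
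Both $\Phi_{\xi}$ and its inverse are $K_{\xi+1}$-tame.

\begin{lemma}
\label{lemma:system}
There exist $K_{\xi}$-tame maps $\iota_{\xi\eta}:X\rightarrow X$ for $\eta\leq\xi<\aleph_1$ such that
\begin{enumerate}
\item $\iota_{\xi\xi}=1$, and $\iota_{\xi\eta}\iota_{\eta\zeta}=\iota_{\xi\zeta}$ for $\zeta\leq\eta\leq\xi$,
\item $\iota_{\xi+1,\xi}=\sigma\Phi_{\xi}^{-1}$,
\item $X=\bigcup_{\eta<\xi}\iota_{\xi\eta}(X)$ for every limit ordinal $\xi>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use transfinite induction on $\xi$. At a successor the maps are prescribed by (1) and (2).
Let $\xi$ be a limit ordinal and choose a cofinal sequence $\eta_1<\eta_2<\cdots$ in $\xi$.
By tameness, we can successively choose integers $n_1<n_2<\cdots$ and elements $\gamma_k\in\Gamma_{n_{k+1}}(K_{\xi})$ such that
\begin{align*}
\iota_{\eta_k\eta_j}(X_k)\subset X_{n_k}\ \ (j\leq k),\qquad
\iota_{\eta_{k+1}\eta_k}=\gamma_k\ \mbox{ on }X_{n_k}.
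\end{align*}
Define $f_k\in\Gamma_{n_k}(K_{\xi})$ by $f_1=1$ and $f_{k+1}=f_k\gamma_k^{-1}$. Then
\begin{align}
\label{eq:compatible}
f_{k+1}\iota_{\eta_{k+1}\eta_k}=f_k\quad\mbox{on }X_{n_k}.
\end{align}
Given $\eta<\xi$ and $n$, we have $\iota_{\eta_k\eta}(X_n)\subset X_{n_k}$ for all large $k$.
By \eqref{eq:compatible}, the restriction of $f_k\iota_{\eta_k\eta}$ to $X_n$ is then independent of $k$.
These restrictions define a $K_{\xi}$-tame map $\iota_{\xi\eta}$, and (1) holds.
Finally, $\iota_{\xi\eta_k}(X_{n_k})=f_k(X_{n_k})=X_{n_k}$, which gives (3).
\end{proof}

Let $\cV$ and $\cM$ be the direct limits of the copies of $W$ and of $M_{\infty}$ with respect to the maps $\iota_{\xi\eta}$.
Since each axiom involves only finitely many vectors, $\cV$ is a vertex superalgebra with an action of $G$, and $\cM$ is a non-zero $g$-twisted weak $\cV$-module.
Each $p^{[n]}$ induces an endomorphism of the module $\cM$.

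We denote the $\xi$-th copies by $\cV_{\xi}\subset\cV$ and $\cM_{\xi}\subset\cM$.
They come with fixed identifications with $W$ and $M_{\infty}$, and we say ``at stage $\xi$'' when we use these identifications.
Let $P_{\xi,n}\subset\cV_{\xi}$ be the subalgebra $B^{\otimes n}$ at stage $\xi$.

The algebras $P_{\xi,n}$ are $G$-stable and form a block system of $\cV$.
To see this, take $P_{\eta,n}$ and a finite subset of $\cV$. Choose $\xi\geq\eta$ and $m>n$ so that the subset lies in $P_{\xi,m}$
and $\iota_{\xi\eta}$ agrees on $B^{\otimes n}$ with some $\gamma\in\Gamma_m(K_{\xi})$. Then, at stage $\xi$,
\begin{align*}
P_{\xi,m}=P_{\eta,n}\otimes\gamma(B^{[n+1]}\otimes\cdots\otimes B^{[m]}).
\end{align*}

Let $w^{\xi}\in\cV_{\xi+1}$ be the element $\psi^{[1]}$ at stage $\xi+1$. This is the sum \eqref{eq:intro-sum} of the introduction.
For a homogeneous vector $u$ in a weak $\cV$-module we put
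\begin{align*}
J_{\xi}(u)=\Big\{\sum_{j\geq0}a^{(j)}z^{j}\in\cV_{\xi}[z]\ \Big|\ \sum_{j\geq0}a^{(j)}_ju=0\Big\}.
\end{align*}
We say that $u$ is {\it rational at $\xi$} if, at stage $\xi$, the subspace $J_{\xi}(u)$ is spanned by elements of $W_{K_{\xi}}[z]$.

\begin{lemma}
\label{lemma:key}
Suppose that $u$ is rational at $\xi$ and that $w^{\xi}_ju=0$ for all $j\geq k$, where $k\geq1$.
Then $\Com_{\cV_{\xi}}(P_{\xi,k})\subset C(u)$.
\end{lemma}

\begin{proof}
Let $r^{(n)}$ be the element $\Phi_{\xi}(\psi^{[n]})$ at stage $\xi$, and let $y^{(n)}$ be the element $\psi^{[n]}$ at stage $\xi+1$.
By \eqref{eq:sigma} and Lemma \ref{lemma:system} (2), we have $r^{(n)}=y^{(n)}-\partial y^{(n+1)}$ in $\cV$. Hence
\begin{align*}
w^{\xi}=\sum_{n=1}^{j+1}\partial^{n-1}r^{(n)}+\partial^{j+1}y^{(j+2)}
\end{align*}
for every $j\geq0$. By \eqref{eq:derivative}, the $j$-th mode of the last term is zero.
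So for $j\geq k$ we obtain from \eqref{eq:expansion} the relation
\begin{align}
\label{eq:relation}
\sum_{n=1}^{j+1}\sum_{\nu}m_{n,\nu}\,\frac{(-1)^{n-1}j!}{(j-n+1)!}\,(a^{\nu})^{[n]}_{j-n+1}u=0,
\end{align}
where $m_{n,\nu}=s^{(n)}_0(s^{(n)}_1)^{\nu_1}\cdots(s^{(n)}_l)^{\nu_l}$ and $(a^{\nu})^{[n]}$ is taken at stage $\xi$.

The $m_{n,\nu}$ are distinct monomials in the elements of $S_{\xi}$, so they are linearly independent over $K=K_{\xi}$.
Since $u$ is rational at $\xi$, we have
\begin{align*}
W[z]/J_{\xi}(u)=\C\otimes_{K}\big(W_{K}[z]/(J_{\xi}(u)\cap W_{K}[z])\big).
\end{align*}
The elements $(a^{\nu})^{[n]}z^{j-n+1}$ belong to $W_{K}[z]$. It follows that each summand of \eqref{eq:relation} vanishes separately.

Given $n>k$ and $i\geq0$, we take $j=n-1+i$ and find that $(a^{\nu})^{[n]}_iu=0$ for all $\nu$.
By \eqref{eq:detect}, $B^{[n]}\subset C(u)$ for every $n>k$. These factors generate $\Com_{\cV_{\xi}}(P_{\xi,k})$.
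\end{proof}

We use two facts about countable ordinals \cite[Chapter 8]{Jech}.
For any map $f:\aleph_1\rightarrow\aleph_1$, the limit ordinals $\xi>0$ such that $f(\eta)<\xi$ for all $\eta<\xi$ form a closed unbounded set.
By Fodor's lemma, a map $\xi\mapsto\eta(\xi)<\xi$ on such a set is constant on an uncountable subset.

\begin{lemma}
\label{lemma:complete}
The block system $\{P_{\xi,n}\}$ of $\cV$ is complete.
\end{lemma}

\begin{proof}
Let $u$ be a homogeneous vector in a weak $\cV$-module.
For each $\eta$, the space $J_{\eta}(u)$ has a countable spanning set.
Hence there is $f(\eta)<\aleph_1$ such that, at stage $\eta$, it is spanned by elements of $W_{K_{f(\eta)}}[z]$.
Let $\xi>0$ be a limit ordinal with $f(\eta)<\xi$ for all $\eta<\xi$.
By Lemma \ref{lemma:system} (3), $J_{\xi}(u)=\bigcup_{\eta<\xi}J_{\eta}(u)$.
Since every $\iota_{\xi\eta}$ maps $W_{K_{\xi}}$ into itself, $u$ is rational at $\xi$.

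For each such $\xi$, the truncation condition for $w^{\xi}$ and Lemma \ref{lemma:key} give an integer $k$ with $\Com_{\cV_{\xi}}(P_{\xi,k})\subset C(u)$.
The algebra $P_{\xi,k}$ is finitely generated and $\cV_{\xi}=\bigcup_{\eta<\xi}\cV_{\eta}$.
So $P_{\xi,k}\subset P_{\eta(\xi),n(\xi)}$ for some $\eta(\xi)<\xi$ and some $n(\xi)\geq1$, and therefore
\begin{align*}
\Com_{\cV_{\xi}}(P_{\eta(\xi),n(\xi)})\subset C(u).
\end{align*}
By Fodor's lemma and the pigeonhole principle, the pair $(\eta(\xi),n(\xi))$ takes one value $(\eta,n)$ for uncountably many $\xi$.
The union of the corresponding $\cV_{\xi}$ is $\cV$. Hence $\Com_{\cV}(P_{\eta,n})\subset C(u)$.
\end{proof}

To apply Lemma \ref{lemma:criterion} (2), we have to exclude parity-twisted modules.
Let $\cF$ be the algebra $\cV$ obtained from the trivial data $L=0$, $G=\{1\}$, $D=\varnothing$, $T=\C$, $t=1$, $p=0$.

\begin{lemma}
\label{lemma:no-Ramond}
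The vertex superalgebra $\cF$ has no non-zero parity-twisted weak module.
\end{lemma}

\begin{proof}
Let $E\subset W$ be the free $\C[\partial]$-module on the fermionic generators.
For the trivial data, the groups $\Gamma_n(\C)$ preserve $E$.
So the copies $E_{\xi}\subset\cF_{\xi}$ of $E$ increase with $\xi$. Let ${\mathcal E}$ be their union.
For $e,e'\in{\mathcal E}$ and $j\geq0$ we have $e_je'=c_j(e,e')\vac$ with $c_j(e,e')\in\C$.

We have $w^{\xi}\in E_{\xi+1}$. By the second formula in \eqref{eq:sigma}, $w^{\xi}$ commutes with none of the factors $B^{[n]}$ at stage $\xi$.
Each element of $\cF_{\xi}$ commutes with almost all of them, so $w^{\xi}\notin\cF_{\xi}$.
Thus the elements $w^{\xi}$ with $\xi<\aleph_1$ are linearly independent.

Suppose that $u$ is a non-zero vector in a parity-twisted weak $\cF$-module.
For each $e\in{\mathcal E}$ choose $o(e)\in\N$ such that $e_qu=0$ for all $q\in\frac12+\Z$ with $q>o(e)$.
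For $q,q'\in\frac12+\Z$ with $j=q+q'+1\geq0$, the twisted commutator formula reads
\begin{align*}
e_qe'_{q'}+e'_{q'}e_q=\binom{q}{j}c_j(e,e').
\end{align*}
The binomial coefficient is non-zero because $q\notin\Z$. Applying this to $u$ with $q=o(e)+\frac12$, we obtain
\begin{align}
\label{eq:bound}
e_je'=0\quad\mbox{for all }j\geq o(e)+o(e')+2.
\end{align}

There is a countably infinite set $I\subset\aleph_1$ on which $o(w^{\eta})$ has a constant value $m$.
Choose $\xi$ larger than all elements of $I$, and put $k=o(w^{\xi})+m+2$.
For $\eta\in I$, regard $w^{\eta}$ as a vector in the module $\cF$.
At stage $\xi$ it lies in $W_{K_{\xi}}$, so it is rational at $\xi$.
By \eqref{eq:bound} and Lemma \ref{lemma:key}, it commutes with $B^{[n]}$ at stage $\xi$ for all $n>k$.
Hence it is a $\C[\partial]$-linear combination of the $4k$ generators of $P_{\xi,k}$.
Applying \eqref{eq:bound} with $e$ equal to each of these generators and $e'=w^{\eta}$, we see that the degrees of the coefficients are bounded independently of $\eta\in I$.
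So the elements $w^{\eta}$ with $\eta\in I$ lie in a finite dimensional space. This contradicts their linear independence.
\end{proof}

We return to arbitrary data satisfying (D1) and (D2), and put
\begin{align}
\label{eq:V}
\cA=\cV\otimes\cF,\qquad V=\cA^{\ev},
\end{align}
with $G$ acting on the first factor.
By Lemma \ref{lemma:complete}, applied to both factors, $\cA$ has a complete block system.
By Lemma \ref{lemma:no-Ramond}, it has no non-zero parity-twisted weak module.
Lemma \ref{lemma:criterion} therefore shows that
\begin{align}
\label{eq:regular}
V\mbox{ is a simple regular vertex algebra.}
\end{align}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $L$ be the lattice \eqref{eq:hyperbolic} and $D$ the set chosen after it. Fix $g\in G\setminus\{1\}$ and take $T,t,p,\rho$ from Lemma \ref{lemma:twisted}.
Condition (D1) holds by \eqref{eq:commutative} and \eqref{eq:t}, and (D2) is Lemma \ref{lemma:untwisted}.
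Define $V$ by \eqref{eq:V}. The action of $G$ is faithful because $V$ contains a $G$-stable copy of $V_{L}$.

The blocks of $\cA$ are $G$-stable and have the form $V_{L^{\oplus n}}\otimes F^{\otimes r}$.
Their even parts are isomorphic to $V_{L^{\oplus n}\oplus D_r}$. This proves (3).

Since $L$ is unimodular, the only irreducible weak modules of a block are the block itself and its parity shift.
By \eqref{eq:factor}, \eqref{eq:regular}, and Lemma \ref{lemma:criterion}, $V$ is simple and every weak $V$-module is a direct sum of copies of
the irreducible modules $\cA^{\ev}$ and $\cA^{\bar1}$. This proves (1).

The space $\cM\otimes\cF$ is a non-zero $g$-twisted weak $\cA$-module, and hence a weak $V^{G}$-module.
Let $N$ be a non-zero $V^{G}$-submodule and take a non-zero $u\in N$.
Choose $\xi$ and $n$ such that $u\in M^{\otimes n}\otimes\cF$ at stage $\xi$. Thus $u$ has the vector $t$ in the $(n+1)$-st factor.
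Let $\omega^{[n+1]}\in V^{G}$ be the conformal vector of the copy of $V_{L}$ in that factor at stage $\xi$,
and let $\pi$ be the idempotent endomorphism of $\cM\otimes\cF$ induced by $p^{[n+1]}$. By \eqref{eq:t},
\begin{align*}
\pi u=(\omega^{[n+1]}_1-\rho)u\in N,\qquad\pi u\neq0,\qquad u-\pi u\neq0.
\end{align*}
The $V^{G}$-submodule $N\cap\ker\pi$ contains $u-\pi u$ and does not contain $u$.
Hence $N$ is not irreducible. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:infinite}]
Take $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2$, $G=\{1\}$, $D=\{e^{\alpha},e^{-\alpha}\}$, $T=V_{L}$, $t=\vac$, and $p=0$.
Condition (D1) is clear, and (D2) holds because $D$ generates $V_{L}$.
The algebra $V$ in \eqref{eq:V} is simple and regular by \eqref{eq:regular}.
By \eqref{eq:factor}, for each $n\geq1$ we have a weak $\cA$-module
\begin{align*}
(V_{\alpha/2+L}\otimes F\otimes F)^{\otimes n}\otimes\Com_{\cV}(P_{0,n})\otimes\cF.
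\end{align*}
Let $N_n$ be an irreducible $V$-submodule of it. Consider the element $(\alpha(-1)\vac)^{[m]}\in V$ at stage $0$.
Its zero mode is diagonalizable on $\cV$ with even eigenvalues, by \eqref{eq:factor} for the block $P_{0,m}$.
Hence it is diagonalizable on $N_n$, with odd eigenvalues if $m\leq n$ and with even eigenvalues if $m>n$.
The modules $N_1,N_2,\ldots$ are therefore pairwise inequivalent.
\end{proof}

\begin{remark}
\label{remark:final}
(1) For $G=\{\pm1\}$ and $\Delta=\Z$, the lattice $L$ is the hyperbolic plane and the generator of $G$ acts on $V_{L}$ as $\theta$.
Then $V^{G}$ is a directed union of algebras $V_{L^{\oplus n}}^{+}\otimes V_{D_r}$.
Each of them is regular, by \cite[Theorem 1.1]{Tanabe2020} applied to the multiplicity spaces of the irreducible $V_{D_r}$-modules.

(2) Every element $a$ of $V$ lies in a block $P$ of $\cA$, so $a_0$ vanishes on $\Com_{\cA}(P)^{\ev}$.
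The operator $\partial$ does not vanish there. Hence $a_0\neq\partial$, and $V$ has no conformal vector.
\end{remark}

\end{document}
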